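\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Non-integrability and algebraic independence of travelling waves for the Benney--Gjevik equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The travelling-wave reductions of the Benney and the Benney--Gjevik equations for falling films have been reported to be integrable. We prove that, at every nonzero Reynolds number and every wave speed, both fail the Painlev\'e test and have no meromorphic first integral beyond the mass flux. For the Benney--Gjevik equation we also prove that distinct nonconstant wave profiles, together with their first and second derivatives, are algebraically independent. In particular no profile can be built from solutions of linear equations or of equations of order at most two. We determine all exceptions to this statement. One of them is an exact wave without inertia on a vertical wall.
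\end{abstract}

\section{Introduction}

Benney \cite{benney} showed in 1966 that long waves on a liquid film running down an inclined plane are governed by a single equation for the thickness $u(t,x)$. To second order in the long-wave parameter $\varepsilon$ it is
\begin{equation}
u_t+\Big(\tfrac23u^3+\varepsilon B(u)u_x+\varepsilon^2\big(D(u)u_{xx}+G(u)u_x^2\big)\Big)_x=0. \label{B}
\end{equation}
The polynomials $B$, $D$, $G$ depend on the Reynolds number $R$ and the inclination $\theta$, and are listed in the Appendix. Four years later Gjevik \cite{gjevik} included surface tension, measured by a constant $W$, and obtained
\begin{equation}
u_t+\Big(\tfrac23u^3+\varepsilon B(u)u_x+\varepsilon^2Wu^3u_{xxx}\Big)_x=0. \label{BG}
\end{equation}
We assume $\varepsilon W\neq0$ throughout.

The travelling waves of (\ref{BG}) have mostly been studied numerically \cite{pmp,scheid}. The local behaviour of such waves near a zero of the thickness is familiar in thin-film theory \cite{boatto,tuck}, and the model equation $y^2y'''=1$ has a parametric solution in Airy functions \cite{duffy}. The question of integrability was raised by Paliathanasis, Leon and Leach \cite{pll}. They applied the ARS algorithm \cite{ars} to the travelling-wave reductions of (\ref{B}) and (\ref{BG}), found formal series solutions, and concluded that both reductions are integrable. We know of no later treatment of this question.

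Here we settle it in the negative. For $R\neq0$ we show that each reduction has a further singular balance with non-rational resonances, and that neither has a nonconstant meromorphic first integral once the flux is fixed (Theorems \ref{t1}--\ref{t3}). No parameter needs to be small or generic. For (\ref{BG}) we prove that the expansion at a pole found in \cite{pll} converges, and we determine the algebraic relations among all travelling waves. Apart from two explicit parameter cases, there are none (Theorem \ref{t4}).

For other third-order equations of fluid mechanics, Darboux integrals and meromorphic solutions have been studied in \cite{lv,cnw}. The first part of Theorem \ref{t4} is a stronger property, known as strong minimality. It has been established for Painlev\'e equations \cite{nishioka,umemura,np}, Schwarzian equations \cite{cfn}, equations of Poizat type \cite{fjmn} and generic equations \cite{df,jaoui}. These results do not cover (\ref{BG}). From earlier work we take the use of invariant divisors and weights \cite{nishioka,umemura}, of Puiseux expansions of invariant curves \cite{demina} and of algebraic relations \cite{np}, of monodromy as an obstruction to first integrals \cite{ziglin}, and of iterated commutators \cite{ghys}.

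Section \ref{s2} contains the reductions and the classical results that we need. Section \ref{s3} deals with the Benney equation and Section \ref{s4} with the Benney--Gjevik equation. Section \ref{s5} gives our conclusions.

\section{Preliminaries}\label{s2}

Put $u=y(\zeta)$ with $\zeta=x-ct$, and integrate once. The constant of integration $q$ is the flux in the moving frame. Equation (\ref{B}) becomes
\begin{equation}
\varepsilon^2\big(D(y)y''+G(y)y'^2\big)+\varepsilon B(y)y'+\tfrac23y^3-cy=q, \label{B1}
\end{equation}
and (\ref{BG}) becomes
\begin{equation}
y'''+f(y)y'+g(y)=0,\qquad f=ay^3-b,\quad g=k+g_2y^{-2}+g_3y^{-3}, \label{E}
\end{equation}
where
\[
a=\frac{8R}{15\varepsilon W},\quad b=\frac{2\cot\theta}{3\varepsilon W},\quad k=\frac{2}{3\varepsilon^2W},\quad g_2=-\frac{c}{\varepsilon^2W},\quad g_3=-\frac{q}{\varepsilon^2W}.
\]
These constants may be complex. We always have $k\neq0$, and $a\neq0$ means $R\neq0$. We write $v=y'$ and $w=y''$, and take $\C^*\times\C^2$ as the phase space of (\ref{E}). The functions
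\[
p=w+\tfrac a4y^4-by,\qquad H=\tfrac12v^2+\tfrac a{20}y^5-\tfrac b2y^2-py
\]
satisfy
\begin{equation}
p'=-g(y),\qquad H'=y\,g(y). \label{pH}
\end{equation}

We use the Painlev\'e test in the permissive form of \cite{pll}, which admits fractional exponents, negative resonances and descending series. It fails if some balance has a resonance that is not rational.

Four known results are needed.
\begin{itemize}
\item[(R1)] (Briot--Bouquet, see \cite{iy}.) Let $F$ be holomorphic near $(0,U_0)$ with $F(0,U_0)=0$, and suppose that $F_U(0,U_0)$ is not a positive integer. Then $\tau U_\tau=F(\tau,U)$ has a holomorphic solution with $U(0)=U_0$.
\item[(R2)] (Poincar\'e, see \cite{iy}.) Suppose that the eigenvalues $\lambda_j$ of a holomorphic vector field at a zero have positive real parts, and that none equals $\sum m_j\lambda_j$ with integers $m_j\ge0$ and $\sum m_j\ge2$. Then the field is holomorphically linearisable.
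\item[(R3)] (A consequence of Cauchy's inequalities, see \cite{ghys}.) There is a constant $C_0$ with the following property. If two holomorphic maps are within $\epsilon$ of the identity on a ball of radius $r$ in $\C^2$, and $C_0\epsilon\le\beta<r$, then their commutator is defined on the concentric ball of radius $r-\beta$ and is within $C_0\epsilon^2/\beta$ of the identity there.
\item[(R4)] (Purity of the branch locus and the coverings of $\mathbb G_m\times\mathbb A^2$, see \cite{sga}.) Let $K$ be algebraically closed of characteristic zero. An algebraic function of $y,v,w$ over $K$ that is unramified and finite along every prime divisor of $\A=K[y^{\pm1},v,w]$ belongs to $\A_m=K[y^{\pm1/m},v,w]$ for some $m$.
\end{itemize}

Finally, $K$ will denote a differential field whose constants include $\C$, with derivation $\partial$. For a solution $y$ in an extension of $K$ we put $K\langle y\rangle=K(y,y',y'')$.

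\section{Non-integrability of the Benney equation}\label{s3}

\begin{theorem}\label{t1}
Let $R\neq0$, and let $\theta,c,q$ be arbitrary. Then (\ref{B1}) has a balance $y\propto\zeta^{1/4}$ at infinity with a non-rational resonance. Every meromorphic first integral $\Phi(y,y')$ of (\ref{B1}) is constant. The same holds if the signs of $D$ and $G$ are both reversed.
\end{theorem}

\begin{proof}
Let $dy^{10}$, $ey^9$ and $\alpha y^6$ be the leading terms of $\varepsilon^2D$, $\varepsilon^2G$ and $\varepsilon B$. In the variables $\tau=1/y$ and $U=y^3y'$, equation (\ref{B1}) reads
\[
\tau\frac{dU}{d\tau}=\frac{(e-3d)U^2+\alpha U+\frac23+O(\tau)}{(d+O(\tau))\,U}.
\]
Let $U_0$ be a zero of the numerator at $\tau=0$. It gives the balance $y\simeq(4U_0\zeta)^{1/4}$. The $U$-derivative of the right side at $(0,U_0)$ is
\[
\rho=\frac{2(e-3d)}d+\sigma,\qquad\text{where }\ \sigma=\frac{\alpha}{dU_0},\quad \frac{2d}{3\alpha^2}\sigma^2+\sigma+\frac{e-3d}{d}=0 .
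\]
The coefficients in the Appendix give $(e-3d)/d=67/20$ and $2d/(3\alpha^2)=25/21$. Hence
\[
\rho=\frac{314\pm i\sqrt{6594}}{50}.
\]
With the signs reversed we obtain $\rho=(356\pm\sqrt{7476})/50$. In neither case is the resonance $-\rho/4$ rational.

By (R1) there is a holomorphic solution $U(\tau)$ with $U(0)=U_0$. A small circle $|\tau|=\tau_0$ lifts to a closed loop on this solution in the finite $(y,y')$-plane. The variational equation is $\tau\,d(\delta U)/d\tau=(\rho+O(\tau))\delta U$. Therefore the return map $T$ on the transversal $\tau=\tau_0$ has multiplier $e^{2\pi i\rho}$.

A nonconstant meromorphic first integral restricts to a nonconstant $T$-invariant meromorphic germ on the transversal. After subtraction of a constant, this germ has a zero or a pole, of order $m\geq1$, at the fixed point. Invariance gives $e^{2\pi im\rho}=1$, which is impossible.
\end{proof}

\section{Non-integrability of the Benney--Gjevik equation}\label{s4}

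\subsection{Movable singularities}

In this subsection $t=\zeta-\zeta_0$.

\begin{theorem}\label{t2}
\emph{(a)} If $a\neq0$, equation (\ref{E}) has a three-parameter family of solutions given by $t^{-2/3}$ times a convergent power series in $t^{1/3}$.

\emph{(b)} If $q\neq0$, then for a nonempty open set of initial data the solution reaches $y=0$ at a finite point $\zeta_0$, and there
\begin{equation}
y=y_0t^{3/4}\sum_{l,i,j\ge0}c_{lij}\,t^{l/4}(C_+t^{s_+})^i(C_-t^{s_-})^j,\qquad s_\pm=\frac{7\pm i\sqrt{11}}8 . \label{psi}
\end{equation}
Here $y_0^4=-64g_3/15$ and $c_{000}=1$. The series converges for small $|t|$ when $\arg t$ is bounded. These solutions have infinitely many branches at $\zeta_0$.
\end{theorem}

\begin{proof}
(a) Put $y=\tau^{-2}$ and $v=\tau^{-5}S$, so that $S^2=-a/10+b\tau^6+2p\tau^8+2H\tau^{10}$. By (\ref{pH}),
\[
\frac{dp}{d\tau}=\frac{2\tau^2g}S,\qquad \frac{dH}{d\tau}=-\frac{2g}S,\qquad \frac{d\zeta}{d\tau}=-\frac{2\tau^2}S,\qquad g=k+g_2\tau^4+g_3\tau^6 .
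\]
This system is holomorphic at $\tau=0$. Solve it with arbitrary initial values and invert $t\propto\tau^3(1+O(\tau))$.

(b) Put $\tau=y^{1/3}$, $U=\tau v$ and $V=\tau^5w$. Then
\[
\tau U_\tau=U+\frac{3V}U,\qquad \tau V_\tau=5V-\frac{3y^3g}U-3\tau^8f,\qquad \zeta_\tau=\frac{3\tau^3}U .
\]
At $\tau=0$ there is a fixed point with $U_0^3=-9g_3/5$ and $V_0=-U_0^2/3$. Its Jacobian matrix
\[
\begin{pmatrix}2&3/U_0\\-5U_0/3&5\end{pmatrix}
\]
has the eigenvalues $4s_\pm$. The numbers $1,4s_+,4s_-$ satisfy the hypotheses of (R2). Hence all nearby solutions $(U,V)$ are convergent series in $\tau$ and $C_\pm\tau^{4s_\pm}$.

Termwise integration gives $t=\frac{3}{4U_0}\tau^4(1+\cdots)$, and the implicit function theorem gives (\ref{psi}), after a rescaling of $C_\pm$. The eigenvectors have nonzero $U$-components, so $c_{010}c_{001}\ne0$. Four turns around $\zeta_0$ multiply $C_\pm$ by $-e^{\mp\pi\sqrt{11}}$. Thus infinitely many different branches arise whenever $(C_+,C_-)\neq(0,0)$.
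\end{proof}

In part (a) the constants $\zeta_0$, $p(0)$, $H(0)$ and $q$ enter at the resonances $-1$, $8/3$, $10/3$ and $17/3$. This is the balance found in \cite{pll}. The balance in part (b) was not considered there. Since $q$ is a free constant of the fourth-order travelling-wave equation, that equation fails the test for every $c$.

\subsection{First integrals}

\begin{theorem}\label{t3}
Let $R\neq0$, and let $\theta,c,q$ be arbitrary. Every meromorphic first integral of (\ref{E}) on $\C^*\times\C^2$ is constant.
\end{theorem}

At large amplitude the solutions follow curves of genus two, and the cycles of these curves give return maps close to the identity. We show that their iterated commutators tend to the identity without ever reaching it. A first integral would force them to reach it.

\begin{proof}
\emph{Return maps.} After a complex rescaling of $\zeta$ we may take $a=20$. Put
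\[
y=\delta^{-2}Y,\qquad p=\delta^{-8}\xi,\qquad H=\delta^{-10}\eta,\qquad v=\delta^{-5}S,
\]
so that $S^2=2(\eta+\xi Y-Y^5)+b\delta^6Y^2$. Equations (\ref{pH}) become
\begin{equation}
\frac{d\xi}{dY}=-\delta^{11}g\,\frac{\partial S}{\partial\eta},\qquad \frac{d\eta}{dY}=\delta^{11}g\,\frac{\partial S}{\partial\xi},\qquad g=k+\frac{g_2\delta^4}{Y^2}+\frac{g_3\delta^6}{Y^3}. \label{ham}
\end{equation}
This is a Hamiltonian system with time $Y$. For each $\delta\neq0$ it is equation (\ref{E}) in new coordinates.

Let $\omega=e^{2\pi i/5}$. For $l=0,1,2$ define a closed path $\gamma_l$ on the curve $S^2=2(1-Y^5)$ as follows. It starts at $(Y,S)=(0,\sqrt2)$, runs along the ray to $\omega^l$, circles this point and returns. It then does the same with $\omega^{l+1}$. Deform the three paths slightly so that they avoid $Y=0$ and have a common base point $Y_*$.

Continuation of the solutions of (\ref{ham}) along $\gamma_l$ defines a map $T_l$ on a small ball $\mathbb B_r$ centred at $(\xi,\eta)=(0,1)$ in the section $Y=Y_*$. It preserves $d\xi\wedge d\eta$ and is holomorphic in $(\delta,\xi,\eta)$ for $|\delta|<\delta_0$. Moreover
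\[
T_l=\mathrm{id}+k\delta^{11}X_{I_l}+O(\delta^{12}),\qquad I_l=\oint_{\gamma_l}\sqrt{2(\eta+\xi Y-Y^5)}\,dY,
\]
where $X_I=(-I_\eta,I_\xi)$.

\emph{Periods.} Say that $I$ has weight $\nu$ if $I=\eta^{\nu/10}\phi(\xi\eta^{-4/5})$ with $\phi$ holomorphic near $0$. The $I_l$ have weight $7$. The integrand depends on $\xi,\eta$ only through $\eta+\xi Y$, so
\begin{align*}
\partial_\xi^jI_l(0,\eta)&=\partial_\eta^j\oint_{\gamma_l}Y^j\sqrt{2(\eta-Y^5)}\,dY\\
&=2\sqrt2\,\omega^{l(j+1)}(1-\omega^{j+1})\,\partial_\eta^j\eta^{(7+2j)/10}\int_0^1Y^j\sqrt{1-Y^5}\,dY .
\end{align*}
For $j,l=0,1,2$ this is a Vandermonde matrix with its rows multiplied by nonzero factors. Hence $I_0,I_1,I_2$ are linearly independent.

If $I$ and $\tilde I$ have weight $\nu$, their Poisson bracket is
\[
\{I,\tilde I\}=I_\xi\tilde I_\eta-I_\eta\tilde I_\xi=\frac\nu{10}\,\eta^{(2\nu-18)/10}\big(\phi'\tilde\phi-\phi\tilde\phi'\big).
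\]
The pairwise Wronskians of three linearly independent holomorphic functions are linearly independent. Indeed, their span does not depend on the basis, and a basis with distinct orders of vanishing $m_i$ gives Wronskians with the distinct orders $m_i+m_j-1$.

Define $I^{(0)}_l=I_l$ and $I_l^{(j+1)}=\{I^{(j)}_{l+1},I^{(j)}_{l+2}\}$, with indices modulo $3$. The weight of $I_l^{(j)}$ is $18-11\cdot2^j$, which is never zero. By induction the three functions $I^{(j)}_l$ are linearly independent for every $j$. Having nonzero weight, they are nonconstant.

\emph{Commutators.} Define $T_l^{(0)}=T_l$ and $T_l^{(j+1)}=[T^{(j)}_{l+1},T^{(j)}_{l+2}]$. Put $\beta_j=2^{-j-2}r$, and choose $\delta_0$ so small that the $T_l$ are within $\beta_0/(2C_0)$ of the identity. By (R3) and induction, $T^{(j)}_l$ is within $\beta_j/(2C_0)$ of the identity on the ball of radius $r-\sum_{i<j}\beta_i$. So all these maps are holomorphic on $\{|\delta|<\delta_0\}\times\mathbb B_{r/2}$, and they tend uniformly to the identity as $j\to\infty$.

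The first nontrivial term of $T^{(j)}_l$ in powers of $\delta$ is $\pm(k\delta^{11})^{2^j}X_{I^{(j)}_l}$, which is nonzero. For each $j$, therefore, $T_0^{(j)}=\mathrm{id}$ only for a discrete set of values of $\delta$. Fix $\delta\neq0$ outside the countable union of these sets.

\emph{Conclusion.} Let $\Phi$ be a nonconstant meromorphic first integral. The section is transversal to the flow, so $\Phi$ restricts to a nonconstant meromorphic function on $\mathbb B_r$. This function is invariant under every $T_l^{(j)}$. Near a point of $\mathbb B_{r/2}$ where it is holomorphic and $d\Phi\ne0$, choose a coordinate $\Theta$ with $d\Phi\wedge d\Theta=d\xi\wedge d\eta$.

For large $j$, each $T^{(j)}_l$ maps a smaller bidisc into this chart and preserves both $\Phi$ and area. It therefore has the form $(\Phi,\Theta)\mapsto(\Phi,\Theta+\chi(\Phi))$. Such maps commute. Thus $T_0^{(j+1)}$ is the identity on an open set, and hence on $\mathbb B_{r/2}$. This contradicts the choice of $\delta$.
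\end{proof}

\subsection{Algebraic independence of the waves}

There are two cases in which (\ref{E}) has nonconstant solutions that satisfy an equation of lower order.
\begin{itemize}
\item[(E1)] $c=q=0$. Then $p+k\zeta$ is constant, by (\ref{pH}).
\item[(E2)] $a=b=0$, $c=-y_*^2$ and $q=\frac53y_*^3$ for some $y_*\neq0$. Then (\ref{E}) is satisfied by the solutions of
\begin{equation}
y'=\lambda\,(y-y_*)\,y^{-1/3},\qquad\lambda^3=-\tfrac92k, \label{exact}
\end{equation}
which are given by an elementary quadrature.
\end{itemize}
We call $(c,q)$ \emph{admissible} if neither case occurs. For $R\neq0$ this means only that $(c,q)\neq(0,0)$.

\begin{theorem}\label{t4}
Fix $a$, $b$ and $k\ne0$.

\emph{(a)} If $(c,q)$ is admissible, then for every differential field $K$ and every solution $y$ of (\ref{E}), the transcendence degree of $K\langle y\rangle$ over $K$ is $0$ or $3$.

\emph{(b)} Let $y_1,\dots,y_M$ be distinct nonconstant solutions of (\ref{E}) on a common disc, each with its own admissible $(c,q)$. Then the $3M+1$ functions
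\[
\zeta,\ y_1,y_1',y_1'',\ \dots,\ y_M,y_M',y_M''
\]
are algebraically independent over $\C$.
\end{theorem}

The proof consists of three lemmas. Let $n\in\{2,3\}$ be the order of the pole of $g$ at $y=0$, and put $\mu=(n+1)/3\geq1$. On $\A=K[y^{\pm1},v,w]$ we use the derivations
\[
\N=v\partial_y+w\partial_v,\qquad \D_0=\N-g_ny^{-n}\partial_w,\qquad \D=\partial+\N-(fv+g)\partial_w .
\]
The first two are $K$-linear, and $\D$ is differentiation along (\ref{E}).

We also use two gradings. The \emph{degree} is the total degree in $y,v,w$. The derivation $\N$ preserves it, and $y^{-n}\partial_w$ lowers it by $n+1$. The \emph{order} is defined by
\[
\ord y=1,\qquad \ord v=1-\mu,\qquad\ord w=1-2\mu .
\]
The derivation $\D_0$ lowers the order by $\mu$, and every other term of $\D$ lowers it by less. A bar denotes the part of lowest order.

Put $J=\frac12v^2-yw$. Then $\N w=\N J=0$, and in the coordinates $(v,w,J)$ we have $\N=w\,d/dv$. Since $v^2=2J+2wy$, the ring $\A_m$ is a free $K[w,J]$-module with basis $y^{j/m},\,y^{j/m}v$ for $j\in\mathbb Z$. For $Q\in\A_m$ it follows that
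\begin{equation}
\begin{aligned}
\N Q=0&\ \Longrightarrow\ Q\in K[w,J],\\
\N^3Q=0&\ \Longrightarrow\ Q\in K[w,J]+K[w,J]\,v+K[w,J]\,y .
\end{aligned}\label{ker}
\end{equation}

\begin{lemma}\label{l1}
If $0\ne P\in\A$ and $\D P=\Lambda P$ with $\Lambda\in\A$, then $P=\kappa y^m$ with $\kappa\in K$. This also holds for $\D=\partial+\D_0$.
\end{lemma}

\begin{proof}
Let $P^+$ be the part of $P$ of highest degree in $(v,w)$. Only the term $v\partial_y$ of $\D$ raises this degree. So $\Lambda=\lambda_0+\lambda_1v+\lambda_2w$ with $\lambda_i\in K[y^{\pm1}]$, and
\[
v\partial_yP^+=(\lambda_1v+\lambda_2w)P^+ .
\]
Cancel the highest power of $v$ that divides $P^+$ and put $v=0$. This gives $\lambda_2=0$. Every nonzero coefficient of $P^+$ then has logarithmic derivative $\lambda_1$, so it has no nonzero root. It is thus a multiple of $y^m$, where $\lambda_1=m/y$. After dividing $P$ by $y^m$ we have $P^+\in K[v,w]$ and $\Lambda=\lambda_0(y)$.

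The terms of lowest order give $\D_0\bar P=\ell y^{-1}\bar P$ with $\ell\in K$, where $\ell=0$ if $n=3$. Let $Q_0$ be the part of $\bar P$ of highest degree, and let $Q_s$ be the part whose degree is lower by $s$. Then $\N Q_0=0$. By (\ref{ker}) and homogeneity in both gradings, $Q_0=\kappa w^iJ^j$ with $i,j\ge0$.

Expand $v=(2J+2wy)^{1/2}$ in powers of $y$, with $w$ and $J$ fixed. Then $\N=v\,d/dy$, so $(\N Q)/v$ has no residue at $y=0$ for any $Q\in\A$. On the other hand,
\[
\operatorname{Res}_{y=0}\frac{y^{-s}}v=\frac1{\sqrt{2J}}\binom{-1/2}{s-1}\Big(\frac wJ\Big)^{s-1},\qquad s\geq1 .
\]
The equation $\N Q_1=\ell y^{-1}Q_0$ therefore forces $\ell=0$. Next,
\[
\N Q_{n+1}=g_ny^{-n}\partial_wQ_0=g_n\kappa\,w^{i-1}J^{j-1}\big(iJy^{-n}-jwy^{1-n}\big),
\]
which forces
\[
i\binom{-1/2}{n-1}-j\binom{-1/2}{n-2}=0 .
\]
The two binomial coefficients have opposite signs, so $i=j=0$.

Thus $\bar P$ has order $0$ and degree $0$. The monomials of $P^+\in K[v,w]$ have order at most $0$. Hence they occur in $\bar P$ and have degree $0$. It follows that $P=P^+\in K$.
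\end{proof}

\begin{lemma}\label{l2}
Let $(c,q)\neq(0,0)$. If $K\langle y\rangle$ has transcendence degree one over $K$, then case \emph{(E2)} occurs.
\end{lemma}

\begin{proof}
We may take $K$ algebraically closed. Then $y$ is transcendental over $K$, and $v\ne0$ is algebraic over $K(y)$.

\emph{Expansion at $y=0$.} Write any conjugate of $v$ as a Puiseux series $\lambda y^m+\cdots$. On such series $\D=\partial+v\,d/dy$, and $\D^2v+fv=-g$. If $m\ge1$, the left side has no pole. If $m<1$, it equals $m(2m-1)\lambda^3y^{3m-2}$ plus higher terms, and for $m=0$ or $m=\frac12$ its order exceeds $-2$. The only possibility is
\[
n=3,\qquad m=-\tfrac13,\qquad\lambda^3=-\tfrac95g_3 .
\]
A further term $\kappa y^{s-1/3}$ with $s>0$ first contributes $\lambda^2\kappa\,(s^2-\frac73s+\frac53)\,y^{s-3}$ to the equation. The quadratic has no real root, so $\lambda$ determines the series recursively.

There are thus exactly three series. They lie in $\C((y^{1/3}))$ and are conjugate over $\C((y))$. Hence $v$ has degree three over $K(y)$, and its minimal polynomial has coefficients in $K(y)\cap\C((y))=\C(y)$. So $v(y)$ is a three-valued complex algebraic function with
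\begin{equation}
v\,(v^2/2)_{yy}+fv+g=0. \label{v}
\end{equation}
It has no pole at a finite point other than $0$, because the first term could not be cancelled there. At $y=0$ its pole has order $\frac13$. Therefore the sum of its three branches is a polynomial.

We now write a branch at infinity as $v\simeq\lambda y^m$ and distinguish three cases.

\emph{Case $a\neq0$.} Equation (\ref{v}) allows only $v\simeq-(k/a)y^{-3}$, or $m=\frac52$ with $\lambda^2=-a/10$. For the second kind of branch, integrate $(v^2/2)_{yy}=-f-g/v$ twice. This gives
\[
v^2=\Pi(y)-\frac{8k}{3\lambda}y^{-1/2}+o(y^{-1/2}),\qquad v=\sqrt{\Pi(y)}+\frac{40k}{3a}y^{-3}+o(y^{-3}),
\]
where $\Pi$ is a quintic polynomial. The expansion of $\sqrt\Pi$ contains no integer power of $y$, while the sum of the branches contains only integer powers. If $j$ branches are of the second kind, the sum is therefore
\[
\frac ka\Big(\frac{40}3j-(3-j)\Big)y^{-3}+o(y^{-3}).
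\]
The coefficient is nonzero for every integer $j$, so the sum is not a polynomial. This is a contradiction.

\emph{Case $a=0$, $b\neq0$.} Now $m=1$, or $v\to k/b$. If $m=1$, then $(v^2/2)_{yy}=b-g/v$ contains the term $-k/(\lambda y)$, which the derivative of a Puiseux series cannot contain. If $v\to k/b$, then $bv=g+v(v^2/2)_{yy}$ determines the series uniquely. So there cannot be three distinct branches.

\emph{Case $a=b=0$.} The recursion at $y=0$ shows that $y^{1/3}v$ is a power series in $y$. Hence $yv^3$ is a polynomial. At infinity $m=\frac23$, so this polynomial is cubic. It has no simple root, since the first term of (\ref{v}) would have a pole there. Thus $v=\lambda(y-y_*)y^{-1/3}$, and substitution in (\ref{v}) gives
\[
g=-\frac{\lambda^3}9\big(2+3y_*^2y^{-2}-5y_*^3y^{-3}\big).
\]
This is case (E2). The same calculation verifies (\ref{exact}).
\end{proof}

\begin{lemma}\label{l3}
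Let $K$ be algebraically closed. Let $y$ and $z$ solve (\ref{E}) with the same $a,b,k$, and with pairs $(c,q)$ and $(\tilde c,\tilde q)$ different from $(0,0)$. Suppose that $K\langle y\rangle$ has transcendence degree three over $K$, and that $z\notin K$ is algebraic over $K\langle y\rangle$. Then $z=y$.
\end{lemma}

\begin{proof}
Write $\tilde g$ and $\tilde n$ for the data of $z$, and let $L$ be the algebraic closure of $K(y,v,w)$. Embed $L$ in the field of Puiseux series in $y$ over the algebraic closure of $K(vy^{\mu-1},wy^{2\mu-1})$. This extends the order to $L$. The leading term $\bar h$ of any $h\in L^*$ is again in $L$, and $\D$ acts term by term. We begin with the following claim.
\begin{equation}
\text{If } h\in L \text{ and }\D_0h\in K,\text{ then } h\in K. \label{star}
\end{equation}

To prove it, let $\D_0h=\kappa$ and adjoin an indeterminate $t$. Then $h-\kappa t$ is annihilated by $\partial_t+\D_0$, and so are the coefficients of its minimal polynomial over $K(t)(y,v,w)$. Lemma \ref{l1} applies to their numerators and denominators, over the field $K(t)$ with derivation $\partial_t$. It shows that these coefficients lie in $K(t)$. So $h\in L$ is algebraic over $K(t)$, and hence $h\in K$.

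By (\ref{star}), whenever $\bar h\notin K$ the leading term of $\D^jh$ is $\D_0^j\bar h$. This term has order $\ord h-j\mu$ and is not in $K$.

\emph{Step 1: the leading term of $z$.} Suppose that $z=z_0+h$ with $z_0\in K^*$ and $\ord h>0$. The equation for $z$ shows that $h'''$ differs from an element of $K$ by terms of order at least $\ord h-\mu$. This is impossible, because the leading term of $h'''$ has order $\ord h-3\mu$ and is not in $K$. Hence $\bar z\notin K$.

Let $r=\ord z$. Then $z'''$ has order $r-3\mu$. If $r\le0$, only $az^3z'$ can cancel it, so $a\neq0$, $r=-2\mu/3$ and
\[
\D_0\big(\D_0^2\bar z+\tfrac a4\bar z^4\big)=0 .
\]
By (\ref{star}), a homogeneous element of nonzero order that is annihilated by $\D_0$ must vanish. Using this twice gives $(\D_0\bar z)^2=-\frac a{10}\bar z^5$. Then $\D_0(\bar z^{-3/2})\in K$, contrary to (\ref{star}). Therefore $r>0$ and
\begin{equation}
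\D_0^3\bar z=-\tilde g_{\tilde n}\,\bar z^{-\tilde n}. \label{lim}
\end{equation}

\emph{Step 2: $\bar z=Cy$.} By Lemma \ref{l1}, $\D_0$ is transversal to every prime divisor of $\A$. The completed local ring of such a divisor is therefore a ring of power series in a variable $t$, on which $\D_0=d/dt$. Expand any conjugate of $\bar z$ as a Puiseux series $\lambda t^m+\cdots$.

If $m=1$ or $m=2$, the right side of (\ref{lim}) has order at most $-2$ in $t$ and the left side does not. If $m\notin\{0,1,2\}$, then $m=3/(\tilde n+1)$, so $\tilde n=3$ and $m=\frac34$. The resonances $-1,s_\pm$ include no positive rational number. Hence the series is exactly $\lambda t^{3/4}$ with $\lambda\in\C$, and $\D_0(\bar z^{4/3})\in K$, contrary to (\ref{star}).

So $m=0$. The series has no fractional exponent, since the least one would give a term on the left of (\ref{lim}) with no match on the right. By (R4), $\bar z$ is a unit of some $\A_m$, that is, $\bar z=Cy^r$. Now
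\[
\D_0^3y^r=r(r-1)(r-2)y^{r-3}v^3+3r(r-1)y^{r-2}vw-rg_ny^{r-1-n}.
\]
Comparison with (\ref{lim}) gives $r=1$, $\tilde n=n$ and $C^{n+1}=\tilde g_n/g_n$. In particular $C\in\C^*$.

\emph{Step 3: there is no correction.} Write $z/C=y+h$. This function solves (\ref{E}) with the coefficients $\hat f(y)=f(Cy)$ and $\hat g(y)=\tilde g(Cy)/C$, and $\hat g_n=g_n$. Suppose that $h\neq0$, so that $\ord h>1$. Subtract the equation for $y$ and take the terms of order $\ord h-3\mu$. We obtain
\begin{equation}
\D_0^3\bar h-ng_ny^{-n-1}\bar h=\Delta, \label{var}
\end{equation}
where $\Delta$ is a homogeneous part, possibly zero, of $(f-\hat f)v+g-\hat g$.

Equation (\ref{var}) is linear with coefficients in $\A$. So the expansion of $\bar h$ in $t$ at any prime divisor has no negative or fractional exponent. By (R4), $\bar h\in\A_m$ for some $m$.

Let $Q$ be the part of $\bar h$ of highest degree. By (\ref{var}), $\N^3Q$ is the part of $\Delta$ of the same degree. Hence it is free of $w$ and at most linear in $v$. But $\N^3Q\equiv v^3\partial_y^3Q$ modulo $w$. It follows that $\N^3Q=0$. Since $v$, $w$ and $J$ have order at most $0$, (\ref{ker}) gives $\ord h=\ord Q\le1$. This is a contradiction.

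Thus $z=Cy$. Then $(f-\hat f)v+g-\hat g=0$, so $\hat g=g$. The constant terms give $k/C=k$, and hence $C=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(a) Degree one is excluded by Lemma \ref{l2}. In degree two, the relations among $y,y',y''$ form a prime ideal of height one in $\A$ that is stable under $\D$. Since $\A$ is factorial, this ideal has a generator $P$, which is not a unit, with $\D P=\Lambda P$. This contradicts Lemma \ref{l1}.

(b) A nonconstant solution has degree three over $\C$, by (a). So it is not algebraic over $\C(\zeta)$, and by (a) it has degree three over $\C(\zeta)$. This settles $M=1$. Take a counterexample with $M$ minimal, and let $K$ be the algebraic closure of $\C(\zeta)\langle y_1,\dots,y_{M-2}\rangle$. Both $y_{M-1}$ and $y_M$ have degree three over $K$. Over $K\langle y_{M-1}\rangle$ the degree of $y_M$ is less than three, so it is zero by (a). Lemma \ref{l3} gives $y_M=y_{M-1}$, a contradiction.
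\end{proof}

\begin{corollary}
Let $\C(\zeta)=K_0\subset K_1\subset\dots\subset K_s$ be differential fields of meromorphic functions on a disc. Suppose that each $K_{i+1}$ is generated over $K_i$ by a solution of an algebraic differential equation of order at most two, or by solutions of a linear equation of any order. If $(c,q)$ is admissible, no nonconstant solution of (\ref{E}) is algebraic over $K_s$.
\end{corollary}

\begin{proof}
Otherwise some nonconstant solution $y$ is transcendental over $K_i$ and algebraic over $K_{i+1}$ for some $i$. By Theorem \ref{t4}(a), this cannot happen in an extension of transcendence degree at most two.

In the linear case, let $Z$ be a fundamental matrix of the corresponding system. Let $Z_1$ be a second one whose entries are algebraically independent over $K_i(Z)$. Then $y$ is transcendental over $K_i(Z_1)$. It becomes algebraic when we adjoin, one at a time, the entries of the constant matrix $Z_1^{-1}Z$. Each of these steps has transcendence degree at most one, which again contradicts Theorem \ref{t4}(a).
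\end{proof}

The Corollary excludes profiles built from quadratures, elementary and elliptic functions, the linear special functions and the Painlev\'e transcendents.

Theorem \ref{t4} also holds for the Landau--Levich equation $y^3y'''=1-y$, where $a=b=k=0$. Only two changes are needed. In the last case of Lemma \ref{l2}, $3m$ is an integer, and then the first term of (\ref{v}) cannot behave like $y^{-2}$ at infinity. At the end of Lemma \ref{l3}, $\hat g=g$ gives $C^3=C^4=1$.

\section{Conclusions}\label{s5}

For $R\neq0$ the travelling-wave reductions of the Benney and the Benney--Gjevik equations are not integrable, either in the sense of the Painlev\'e test or in the sense of meromorphic first integrals. The pole expansion of \cite{pll} for the Benney--Gjevik equation does represent actual solutions. It does not imply integrability, because an open set of solutions is infinitely branched at a zero of the thickness.

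Outside the cases (E1) and (E2), every nonconstant Benney--Gjevik profile is algebraically independent of all the others, including its own distinct translates. This applies in particular to solitary and periodic waves. The statement concerns $y$ as a function of $\zeta$ and does not by itself exclude parametric formulae. For example, Lemmas \ref{l1} and \ref{l2} also apply to the equation $y^2y'''=1$ solved in \cite{duffy}. That is why Theorem \ref{t3} needs a separate argument.

We have not proved an analogue of Theorem \ref{t4} for equation (\ref{B1}), nor of Theorems \ref{t1} and \ref{t3} for $R=0$.

\appendix
\section{Coefficients of equations (\ref{B}) and (\ref{BG})}

We use the standard coefficients \cite{lin,og},
\begin{align*}
B(u)&=\tfrac8{15}Ru^6-\tfrac23u^3\cot\theta,\\
D(u)&=\tfrac{32}{63}R^2u^{10}-\tfrac{40}{63}Ru^7\cot\theta+2u^4,\\
G(u)&=\tfrac{1016}{315}R^2u^9-\tfrac{32}{15}Ru^6\cot\theta+\tfrac{14}3u^3 .
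\end{align*}
The table in \cite{pll} has the opposite overall signs. Our theorems cover both conventions.

A few numerical entries of that table also differ, and as printed they violate conservation of mass. We treat these as misprints. For the fourth-order equation this is confirmed by the resonances reported in \cite{pll}, which are exactly those of the conservative form (\ref{BG}).

The third-order equation fails the Painlev\'e test with the printed entries as well. Normalise $\varepsilon R=1$ and substitute $y'\simeq Uy^{-3}(1+\kappa y^{-\rho})$. The leading terms give
\[
\tfrac{21242}{357}U^2+\tfrac85U-2=0,\qquad U\Big[\tfrac8{17}(6+\rho)(7+\rho)+\tfrac{433}{63}(6+\rho)+58\Big]=\tfrac8{15}(\rho-3).
\]
The first equation has irrational roots, so the second has no rational solution $\rho$.

\begin{thebibliography}{99}
\bibitem{benney} D.J. Benney, J. Math. and Phys. 45 (1966) 150.
\bibitem{gjevik} B. Gjevik, Phys. Fluids 13 (1970) 1918.
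\bibitem{pmp} A. Pumir, P. Manneville and Y. Pomeau, J. Fluid Mech. 135 (1983) 27.
\bibitem{scheid} B. Scheid, C. Ruyer-Quil, U. Thiele, O.A. Kabov, J.C. Legros and P. Colinet, J. Fluid Mech. 527 (2005) 303.
\bibitem{boatto} S. Boatto, L.P. Kadanoff and P. Olla, Phys. Rev. E 48 (1993) 4423.
\bibitem{tuck} E.O. Tuck and L.W. Schwartz, SIAM Rev. 32 (1990) 453.
\bibitem{duffy} B.R. Duffy and S.K. Wilson, Appl. Math. Lett. 10 (1997) 63.
\bibitem{pll} A. Paliathanasis, G. Leon and P.G.L. Leach, Singularity analysis and analytic solutions for the Benney-Gjevik equations, arXiv:2103.06934.
\bibitem{ars} M.J. Ablowitz, A. Ramani and H. Segur, J. Math. Phys. 21 (1980) 715.
\bibitem{lv} J. Llibre and C. Valls, On the Darboux integrability of Blasius and Falkner--Skan equation, Comput. Fluids 86 (2013) 71.
\bibitem{cnw} R. Conte, T.-W. Ng and C. Wu, Closed-form meromorphic solutions of some third order boundary layer ordinary differential equations, arXiv:2112.15267.
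\bibitem{nishioka} K. Nishioka, Nagoya Math. J. 109 (1988) 63.
\bibitem{umemura} H. Umemura, Nagoya Math. J. 117 (1990) 125.
\bibitem{np} J. Nagloo and A. Pillay, Compos. Math. 150 (2014) 668.
\bibitem{cfn} G. Casale, J. Freitag and J. Nagloo, Ann. of Math. 192 (2020) 721.
\bibitem{fjmn} J. Freitag, R. Jaoui, D. Marker and J. Nagloo, On the equations of Poizat and Li\'enard, arXiv:2201.03838.
\bibitem{df} M. DeVilbiss and J. Freitag, Generic differential equations are strongly minimal, arXiv:2106.02627.
\bibitem{jaoui} R. Jaoui, On the density of strongly minimal algebraic vector fields, arXiv:2301.06362.
\bibitem{demina} M.V. Demina, Phys. Lett. A 382 (2018) 1353.
\bibitem{ziglin} S.L. Ziglin, Funct. Anal. Appl. 16 (1982) 181.
\bibitem{ghys} \'E. Ghys, Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e, Bol. Soc. Brasil. Mat. 24 (1993) 137.
\bibitem{iy} Yu. Ilyashenko and S. Yakovenko, Lectures on Analytic Differential Equations, AMS, 2008.
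\bibitem{sga} A. Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
\bibitem{lin} S.P. Lin, J. Fluid Mech. 63 (1974) 417.
\bibitem{og} A. Oron and O. Gottlieb, J. Eng. Math. 50 (2004) 121.
\end{thebibliography}

\end{document}
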